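\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
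\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Fields of rationality for unitary groups]{Fields of Rationality for Unitary Groups: a Proof by Counting $K$-Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binder proved that, among the cuspidal representations of a quasi-split unitary group with fixed regular weight, fixed central character and growing principal level $\nn$, those with $[\QQ(\pi):\QQ]\leq A$ have density zero. We give a short proof, which also bounds their proportion by $O(N(\nn)^{-1/6+\epsilon})$. The argument works at the primes dividing the level. It uses only the restriction of a representation to a compact open subgroup and the Galois action on roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $E$ is a CM field with maximal totally real subfield $F$, and $G=U_{E/F}(n)$ is the quasi-split unitary group in $n\geq 2$ variables, with center $Z$. We are concerned with how rarely a cuspidal representation of $G$ has a small field of rationality, in the following sense.

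\begin{defn}
For a smooth complex representation $\pi$ of a $\pp$-adic group and $\sigma\in\Aut(\CC)$, put ${}^\sigma\pi=\pi\otimes_{\CC,\sigma}\CC$. The \emph{field of rationality} $\QQ(\pi)$ is the fixed field of $\{\sigma:{}^\sigma\pi\cong\pi\}$. For an automorphic representation $\pi$, we write $\QQ(\pi)$ for the field generated by the $\QQ(\pi_\pp)$ with $\pp$ finite.
\end{defn}

Serre \cite{Ser97} showed that eigenforms with Hecke field of bounded degree become negligible as the level grows through integers prime to a fixed $p$. Binder \cite{Bin15} removed the coprimality condition. Shin and Templier \cite{ST14} treated classical groups and principal congruence subgroups, assuming that some fixed prime either does not divide the levels or divides them to an order tending to infinity. For unitary groups with fixed central character, Binder \cite{Bin16} proved the result for all sequences of levels. We give a simpler proof of this last theorem.

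The following data are fixed for the whole paper:
\begin{itemize}
\item an irreducible algebraic representation $\xi$ of $G(F_\infty)$ with regular highest weight and central character $\chi_\xi$;
\item a character $\chi$ of $Z(F)\backslash Z(\AAA)$, of conductor $\ff$, with $\chi_\infty=\chi_\xi$;
\item an integer $A\geq 1$.
\end{itemize}
Let $\Fam(\nn)=\Fam(\xi,\chi,\Gamma(\nn))$ be the multiset of $\xi$-cohomological cuspidal representations $\pi$ of $G(\AAA)$ with central character $\chi$, in which $\pi$ is counted $m_{\mathrm{cusp}}(\pi)\dim(\pi^\infty)^{\Gamma(\nn)}$ times. Let $\Fam^{\leq A}(\nn)$ be the part where $[\QQ(\pi):\QQ]\leq A$.

\begin{thm}\label{Main}
Let $\nn$ run over the ideals of $F$ divisible by $\ff$. Then $\Fam(\nn)$ is nonempty when $N(\nn)$ is large, and for every $\epsilon>0$,
$$|\Fam^{\leq A}(\nn)|\ll_\epsilon N(\nn)^{-1/6+\epsilon}\,|\Fam(\nn)|.$$
In particular, $|\Fam^{\leq A}(\nn_\lambda)|/|\Fam(\nn_\lambda)|\to 0$ for every sequence of such ideals with $N(\nn_\lambda)\to\infty$.
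\end{thm}

The last assertion is the main theorem of \cite{Bin16}. The power saving, of the kind asked for in \cite[\S1.4]{ST14}, is a by-product, and we have not optimized the exponent.

Let us compare the two proofs. Like those of Serre and Shin--Templier, Binder's argument takes place at a fixed auxiliary prime. It combines Plancherel equidistribution, obtained from Arthur's trace formula and Sauvageot's density theorem, with a finiteness theorem of \cite{ST14} that rests on endoscopic classification and Galois representations. The discrete series of $\GL_n$ are then counted using the local Langlands correspondence, the classification of tame supercuspidals, formal degree formulas and Murnaghan's character expansion. Of these tools we keep only the trace formula, to which we add three standard facts about finite groups (Proposition \ref{Finite}).

We work instead at the primes dividing $\nn$. Let $K$ be the group of integral points of $G(\AAA^\infty)$. The trace formula shows at once that an irreducible representation $\tau$ of $K$, or \emph{$K$-type}, occurs $O(\dim\tau)$ times in the family. It is therefore enough to show that few $K$-types occur in representations with small field of rationality. If such a representation contains $\tau$, it also contains a prescribed Galois conjugate of $\tau$, so these two $K$-types intertwine. This rarely happens.

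Several ideas are borrowed. That ramification forces roots of unity into the field of rationality appears in work of Brumer \cite{Bru95}, and is central to \cite{ST14,Bin15,Bin16}. The two intertwining computations in Section \ref{Counting} are standard in the theory of minimal $K$-types; see Howe \cite{How77} and Moy--Prasad \cite{MP94}. Our estimate for the size of the family follows the trace formula arguments of \cite{Shi12,ST16,Bin16}. We prove all of these in the form we need.

Section \ref{Background} fixes notation, and Section \ref{Global} contains the global estimates. In Section \ref{Contingent} we deduce Theorem \ref{Main} from a local estimate, Proposition \ref{Local}, which is proved in Sections \ref{Types} and \ref{Counting}.

\section{Background Material}\label{Background}

Implied constants may depend on $E/F$, $n$, $\xi$, $\chi$, $A$ and the integral models chosen below. They never depend on the level or on a varying prime $\pp$.

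\subsection{The unitary group and its congruence subgroups}

Let $\Phi$ be the antidiagonal matrix with entries $1,-1,1,\ldots$, and put $X^*=\Phi\overline X^{\,t}\Phi^{-1}$. Then $G(R)=\{g\in M_n(E\otimes_FR):gg^*=1\}$ for an $F$-algebra $R$. The center $Z$ consists of the scalars of norm one, so $Z(F_\infty)$ and $Z(F)\backslash Z(\AAA)$ are compact. Set $\RR_\pp=M_n(\oo_E\otimes_{\oo_F}\oo_{F,\pp})$ and $\RR=\prod_\pp\RR_\pp$, and define
$$K=G(\AAA^\infty)\cap\RR,\qquad K(\nn)=G(\AAA^\infty)\cap(1+\nn\RR),\qquad Z_K=K\cap Z(\AAA^\infty).$$
The group $Z_K$ contains every compact subgroup of $Z(\AAA^\infty)$. We normalize Haar measure by $\vol(K)=1$.

The groups $\Gamma(\nn)$ of \cite{Bin16} differ slightly from $K(\nn)$. For each $\pp$ one fixes an affine model $\mathscr G_\pp$ of $G$, of finite type over $\oo_{F,\pp}$, whose integral points form a special maximal compact subgroup. For almost all $\pp$ this is the reductive model given by $gg^*=1$ in $\RR_\pp$. Then $\Gamma(\nn)$ is the kernel of reduction modulo $\nn$ on $\Gamma(1)=\prod_\pp\mathscr G_\pp(\oo_{F,\pp})$. When $\ff\mid\nn$, the character $\chi$ is trivial on $Z(\AAA^\infty)\cap\Gamma(\nn)$.

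\begin{lem}\label{Compare}
There is a nonzero ideal $\cc$ of $\oo_F$ such that, for all $\nn$,
$$K(\cc\nn)\subseteq\Gamma(\nn)\subseteq 1+\cc^{-1}\nn\RR\qquad\text{and}\qquad[\Gamma(\nn):K(\cc\nn)]\ll 1.$$
\end{lem}

\begin{proof}
For the inclusions, only finitely many $\pp$ need attention. At each of them, choose generators $x_i$ of the coordinate ring of $\mathscr G_\pp$ that vanish at $1$. The congruence subgroup of level $\pp^r$ is defined by $x_i(g)\in\pp^r$. The $x_i$ and the coordinates of $g-1$ are polynomials in each other, over $F_\pp$ and without constant term, so it suffices that $\cc$ clear their denominators. Finally, if $g,g'\in\Gamma(\nn)$ are congruent modulo $\cc^2\nn\RR$, then $g^{-1}g'\in K(\cc\nn)$. Hence the index is at most $[\cc^{-1}\RR:\cc^2\RR]$.
\end{proof}

\subsection{Arthur's formula}

Let $V=\bigoplus_\pi m_{\mathrm{cusp}}(\pi)\,\pi^\infty$, where $\pi$ runs over all $\xi$-cohomological cuspidal representations. This is an admissible representation of $G(\AAA^\infty)$. The central character $\chi_\pi$ is not fixed here, but it always equals $\chi_\xi$ on $Z(F_\infty)$.

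Let $MU$ be a standard (block upper triangular) parabolic subgroup of $G$. Let $\gamma\in M(F)$ be semisimple, with connected centralizer $M_\gamma$. For $f\in C_c^\infty(G(\AAA^\infty))$, put
$$O_{M,\gamma}(f)=\int_{\Gamma(1)}\int_{M_\gamma(\AAA^\infty)\backslash M(\AAA^\infty)}\int_{U(\AAA^\infty)}f(k^{-1}m^{-1}\gamma muk)\,du\,dm\,dk.$$
This is a positive functional of $f$. We normalize it so that $O_{G,\gamma}(f)=f(\gamma)$ for $\gamma\in Z(F)$.

\begin{thm}[Arthur]\label{Arthur}
There are constants $c(M,\gamma)$, indexed by standard Levi subgroups $M$ and semisimple conjugacy classes in $M(F)$, such that
$$\tr(f\mid V)=\sum_{M,\gamma}c(M,\gamma)\,O_{M,\gamma}(f)$$
for every $f\in C_c^\infty(G(\AAA^\infty))$. For each $f$, only finitely many terms are nonzero. There is a $c_0>0$ such that $c(G,\gamma)=c_0\chi_\xi(\gamma)^{-1}$ for all $\gamma\in Z(F)$.
\end{thm}

This is \cite[Theorem 6.1 and Corollary 6.2]{Art89}, applied to the restriction of scalars of $G$ to $\QQ$. Regularity of the weight ensures that the unitary $\xi$-cohomological representations of $G(F_\infty)$ form one packet of discrete series. Arthur works with the discrete spectrum, but for such $\pi_\infty$ the discrete and cuspidal multiplicities agree \cite[Theorem 4.3]{Wal84}.

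\section{Multiplicities of $K$-Types and the Size of the Family}\label{Global}

\begin{prop}\label{Upper}
Every irreducible smooth representation $\tau$ of $K$ occurs in $V$ with multiplicity $O(\dim\tau)$.
\end{prop}

\begin{proof}
The multiplicity is $\tr(f\mid V)$, where $f$ is $\overline{\tr\tau}$ on $K$ and zero elsewhere. Since $|f|\leq(\dim\tau)\one_K$, Theorem \ref{Arthur} bounds it by $\dim\tau$ times the finite sum $\sum|c(M,\gamma)|\,O_{M,\gamma}(\one_K)$.
\end{proof}

\begin{prop}\label{Lower}
As $N(\nn)\to\infty$ with $\ff\mid\nn$, the product $\vol(Z_K\Gamma(\nn))\,|\Fam(\nn)|$ tends to a positive limit.
\end{prop}

\begin{proof}
Let $z_1=1,z_2,\ldots,z_h$ represent the finite group $Z(\AAA^\infty)/Z(F)Z_K$, and put $D=\bigcup_iz_iZ_K$. Define $f_\nn(zx)=\chi(z)^{-1}$ for $z\in D$ and $x\in\Gamma(\nn)$, and let $f_\nn$ vanish outside $D\Gamma(\nn)$. This is well defined because $\ff\mid\nn$. For $\pi$ contributing to $V$, the character $\chi_\pi\chi^{-1}$ is trivial on $Z(F)Z(F_\infty)$. Its average over $D$ is therefore $1$ if $\chi_\pi=\chi$ and $0$ otherwise. Hence
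$$\tr(f_\nn\mid V)=h\cdot\vol(Z_K\Gamma(\nn))\,|\Fam(\nn)|.$$

Now apply Theorem \ref{Arthur}. Since $|f_\nn|\leq\one_{D\Gamma(1)}$, the pairs $(M,\gamma)$ that contribute lie in a finite set independent of $\nn$. A term with $M=G$ and $\gamma\in Z(F)$ vanishes unless $\gamma\in Z_K$. In that case it equals $c_0$, because $\chi$ is trivial on $Z(F)$. It remains to show that each of the other terms tends to zero.

For a matrix $g$, write $g^\circ=g-\frac1n\tr(g)$. By Lemma \ref{Compare} and the compactness of $D$ and $\Gamma(1)$, there is a nonzero ideal $\dd$, independent of $\nn$, such that
$$f_\nn(k^{-1}gk)\neq0\text{ for some }k\in\Gamma(1)\quad\Longrightarrow\quad g^\circ\in\dd^{-1}\nn\RR.$$
We apply this to $g=m^{-1}\gamma mu$.

Suppose that $\gamma\notin Z(F)$. Then $g^\circ$ has the same characteristic polynomial as the nonzero semisimple matrix $\gamma^\circ$. For some $i\geq1$, the coefficient of $x^{n-i}$ in this polynomial is a fixed nonzero element of $E$. It lies outside $(\dd^{-1}\nn)^i\oo_E$ once $N(\nn)$ is large, and then $O_{M,\gamma}(f_\nn)=0$.

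Suppose that $\gamma\in Z(F)$ and $M\neq G$. Then $g^\circ=\gamma(u-1)$, so $|O_{M,\gamma}(f_\nn)|\ll\vol(W_\nn)$, where
$$W_\nn=\{u\in U(\AAA^\infty):\gamma(u-1)\in\dd^{-1}\nn\RR\}.$$
The group $U(F)$ contains an element $1+X$ with $X\neq0$ supported in the upper right corner. The translates $W_\nn(1+X)^i=W_\nn+iX$, for $i\in\ZZ$, lie in a compact set independent of $\nn$. For any given $t$, those with $1\leq i\leq t$ are pairwise disjoint once $N(\nn)$ is large. Thus $\vol(W_\nn)\to0$.
\end{proof}

\section{Proof of the Main Theorem, Contingent on a Local Estimate}\label{Contingent}

Given a prime $\pp$, write $L=F_\pp$, with ring of integers $\oo$, uniformizer $\varpi$, residue field $\FF_q$ of characteristic $p$, and $|\varpi|=q^{-1}$. For $r\geq0$, put $K_r=G(L)\cap(1+\varpi^r\RR_\pp)$, and put $Z_0=K_0\cap Z(L)$.

\begin{defn}
An irreducible admissible representation $\pi$ of $G(L)$ is \emph{small} if it has central character $\chi_\pp$ and $[\QQ(\pi):\QQ]\leq A$. For $r\geq1$, let $\Sigma(\pp^r)$ be the set of isomorphism classes of irreducible representations of $K_0/K_r$ that occur in $\pi^{K_r}$ for some small $\pi$.
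\end{defn}

\begin{prop}\label{Local}
There is a constant $C$ such that, for all $\pp$ and all $r\geq1$,
$$\sum_{\tau\in\Sigma(\pp^r)}(\dim\tau)^2\leq C\,q^{-r/6}\,[K_0:Z_0K_r].$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{Main}, assuming Proposition \ref{Local}]
We may suppose that $N(\nn)$ is large. Then $\Fam(\nn)$ is nonempty by Proposition \ref{Lower}. Put $\mm=\cc\nn$, and let $\omega(\mm)$ be the number of primes dividing $\mm$. Let $V'\subseteq V$ be the sum of the summands with $\chi_\pi=\chi$ and $[\QQ(\pi):\QQ]\leq A$. All the finite components of such a $\pi$ are small. Hence every $K$-type in $(V')^{K(\mm)}$ has the form $\bigotimes_{\pp^r\|\mm}\tau_\pp$ with $\tau_\pp\in\Sigma(\pp^r)$. Lemma \ref{Compare} and Propositions \ref{Upper} and \ref{Local} give
\begin{align*}
|\Fam^{\leq A}(\nn)|\leq\dim(V')^{K(\mm)}
&\ll\prod_{\pp^r\|\mm}\ \sum_{\tau\in\Sigma(\pp^r)}(\dim\tau)^2\\
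&\leq C^{\omega(\mm)}N(\mm)^{-1/6}\vol(Z_KK(\mm))^{-1}.
\end{align*}
By Lemma \ref{Compare} and Proposition \ref{Lower},
$$\vol(Z_KK(\mm))^{-1}\ll\vol(Z_K\Gamma(\nn))^{-1}\ll|\Fam(\nn)|.$$
Finally $C^{\omega(\mm)}\ll_\epsilon N(\mm)^\epsilon$, since $C\leq N(\pp)^\epsilon$ for almost all $\pp$.
\end{proof}

\section{Fields of Rationality and $K$-Types}\label{Types}

\subsection{Galois conjugation}

Identify $\Gal(\QQ^{\mathrm{ab}}/\QQ)$ with $\widehat\ZZ^\times$. For $b\in\widehat\ZZ^\times$ and a representation $\tau$ of a finite group, let $\tau^{(b)}$ be the Galois conjugate of $\tau$ by $b$. Its character is $x\mapsto\tr\tau(x^b)$.

For each rational prime $\ell$, choose an integer $b_\ell>1$ that is a primitive root modulo $\ell$. Put
$$a=(b_\ell^{A!})_\ell\in\widehat\ZZ^\times.$$
For $m\geq1$, the integer $b_\ell^{mA!}-1$ is nonzero, and it is prime to $\ell$ when $\ell-1>mA!$. So there are positive integers $w_m$ with
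\begin{equation}\label{wm}
(a^m-1)\widehat\ZZ=w_m\widehat\ZZ.
\end{equation}
The next lemma is the only place where we use the bound on $[\QQ(\pi):\QQ]$.

\begin{lem}\label{Galois}
If $\pi$ is small, then $(\pi^{K_r})^{(a)}\cong\pi^{K_r}$ as representations of $K_0/K_r$.
\end{lem}

\begin{proof}
The character of $\pi^{K_r}$ is fixed by every $\sigma$ with ${}^\sigma\pi\cong\pi$, so its values lie in $\QQ(\pi)\cap\QQ^{\mathrm{ab}}$. This is a Galois extension of $\QQ$ of degree at most $A$. Being an $A!$-th power, $a$ acts trivially on it.
\end{proof}

\subsection{Intertwining}

\begin{lem}\label{Intertwine}
Let $\pi$ be an irreducible smooth representation of $G(L)$, let $J$ be a compact open subgroup, and let $\tau,\tau'$ be irreducible $J$-subrepresentations of $\pi$. There is a double coset of $J$ such that, for every $g$ in it, some nonzero linear map $T:\tau\to\tau'$ satisfies
$$T\,\tau(x)=\tau'(gxg^{-1})\,T\qquad\text{for all }x\in J\cap g^{-1}Jg.$$
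\end{lem}

\begin{proof}
Let $P:\pi\to\tau'$ be a $J$-equivariant projection, and take $T=P\,\pi(g)|_\tau$. The translates of $\tau$ span $\pi$, so $T\neq0$ for some $g$. This condition depends only on $JgJ$.
\end{proof}

\section{Counting the $K$-Types of Small Representations}\label{Counting}

We now prove Proposition \ref{Local}, treating $r\geq2$ and $r=1$ separately. Since $C$ may be enlarged, we are free to discard finitely many pairs $(\pp,r)$.

\subsection{The case $r\geq2$}

Put $s=\lceil r/3\rceil$ and $j=r-s$. Then $2j\geq r$, and $2j-r\to\infty$ with $r$. After discarding finitely many pairs, we may assume that $2j\geq r+\ord_\pp(2)$ and that $\chi_\pp$ is trivial on $Z_0\cap K_j$. In particular $j>\ord_\pp(2)$.

We first describe the characters of $K_j/K_r$. Let $\fg=\{X\in M_n(E\otimes_FL):X^*=-X\}$ and $\Lambda=\fg\cap\RR_\pp$. The Cayley transform
$$\kappa(X)=(1+X/2)(1-X/2)^{-1}$$
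commutes with conjugation by $G(L)$. It maps $\varpi^j\Lambda$ bijectively to $K_j$, with inverse $g\mapsto2(g-1)(g+1)^{-1}$, and scalars correspond to scalars. For $X\in\varpi^j\Lambda$ we have $\kappa(X)\equiv1+X$ modulo $\varpi^r\RR_\pp$. Thus $\kappa$ induces a group isomorphism $\varpi^j\Lambda/\varpi^r\Lambda\cong K_j/K_r$.

The form $\tr(XY)$ on $\fg$ is $L$-valued and nondegenerate. Let $\Lambda^\vee$ be the lattice dual to $\Lambda$, and let $\Lambda'$ be its trace-zero part, which is dual to $\Lambda$ modulo scalars. Since $\Lambda$ is the completion of a global lattice, $\Lambda^\vee=\Lambda$ for almost all $\pp$. Fix an additive character $\psi$ of $L$ that is trivial on $\oo$ but not on $\varpi^{-1}\oo$. The characters of $K_j/K_r$ trivial on $Z_0\cap K_j$ are then
$$\theta_Y(\kappa(X))=\psi(\varpi^{-r}\tr(XY)),\qquad Y\in\Lambda'/\varpi^s\Lambda'.$$
There are $[Z_0K_j:Z_0K_r]$ of them. Let $\Theta$ be the set of those that occur in some small representation.

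\begin{lem}\label{Isotropic}
If $Y\in\Lambda'$ and $\theta_Y\in\Theta$, then $|\tr(Y^2)|\ll q^{-s}$.
\end{lem}

\begin{proof}
By Lemma \ref{Galois}, a small representation containing $\theta_Y$ also contains $\theta_Y^{(a)}=\theta_{aY}$, where $a$ acts on $\fg$ through its component in $\ZZ_p^\times$. By Lemma \ref{Intertwine}, there is a $g\in G(L)$ such that
$$\psi\big(\varpi^{-r}\tr(X(Y-ag^{-1}Yg))\big)=1\qquad\text{for all }X\in\varpi^j(\Lambda\cap g^{-1}\Lambda g).$$
The dual of an intersection of lattices is the sum of their duals. Therefore $Y-ag^{-1}Yg\in\varpi^s(\Lambda^\vee+g^{-1}\Lambda^\vee g)$; that is,
$$Y+\varpi^sY_1=g^{-1}(aY+\varpi^sY_2)g\qquad\text{for some }Y_1,Y_2\in\Lambda^\vee.$$
Square both sides and take traces. The form is bounded on $\Lambda^\vee$ uniformly in $\pp$, so $|(a^2-1)\tr(Y^2)|\ll q^{-s}$. By \eqref{wm} we have $|a^2-1|=|w_2|$, which is bounded below uniformly in $\pp$.
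\end{proof}

\begin{proof}[Proof of Proposition \ref{Local} for $r\geq2$]
Fix a trace-zero matrix $e_0\in M_n(E)$ with $e_0^*=-e_0$ and $\tr(e_0^2)\neq0$. One exists because the trace form is nondegenerate on the $F$-space of trace-zero matrices with $X^*=-X$, which has dimension $n^2-1>0$. Choose an $\oo$-basis of $\Lambda'$ whose first vector $e$ is a multiple of $e_0$. For almost all $\pp$ we can take $e=e_0$, so $|\tr(e^2)|\gg1$.

Fix every coordinate of $Y\in\Lambda'$ except the first, $t\in\oo$. Then
$$\tr(Y^2)=\tr(e^2)(t-\alpha)(t-\beta)\qquad\text{for some }\alpha,\beta\in\overline L.$$
If $\theta_Y\in\Theta$, Lemma \ref{Isotropic} places $t$ within $O(q^{-s/2})$ of $\alpha$ or $\beta$. Such $t$ make up a proportion $O(q^{-s/2})$ of $\oo$. As $s\geq r/3$, it follows that
$$|\Theta|\ll q^{-r/6}\,[Z_0K_j:Z_0K_r].$$

The restriction to $Z_0K_j$ of any $\tau\in\Sigma(\pp^r)$ is a sum of characters $\chi_\pp\theta$ with $\theta\in\Theta$. By Frobenius reciprocity, $\tau$ occurs $\dim\tau$ times in $\bigoplus_{\theta\in\Theta}\Ind_{Z_0K_j}^{K_0}(\chi_\pp\theta)$. Comparing dimensions gives
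\[\sum_{\tau\in\Sigma(\pp^r)}(\dim\tau)^2\leq|\Theta|\,[K_0:Z_0K_j]\ll q^{-r/6}\,[K_0:Z_0K_r].\qedhere\]
\end{proof}

\subsection{The case $r=1$}

We may assume that $\pp$ is odd and unramified in $E$. Then $gg^*=1$ defines a reductive group over $\oo$, and $H=K_0/K_1$ is $\GL_n(\FF_q)$ or $\mathrm U_n(\FF_q)$. We quote three facts about $H$.

\begin{prop}\label{Finite}
\begin{enumerate}[(a)]
\item The irreducible representations of $H$ are partitioned into Harish-Chandra series, each with at most $n!$ members. If $\rho$ is an irreducible representation of a Levi subgroup $M$, then the constituents of $\Ind_P^H\rho$, for all parabolic subgroups $P$ with Levi factor $M$, lie in a single series.
\item For $b\in\widehat\ZZ^\times$, the number of irreducible $\tau$ with $\tau^{(b)}\cong\tau$ equals the number of conjugacy classes of $H$ preserved by $x\mapsto x^b$.
\item Every irreducible representation of $H$ has dimension $O(q^{n(n-1)/2})$.
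\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is Harish-Chandra's theory of cuspidal support; see \cite[Chapter 9]{Car85} or \cite[Chapters 5--6]{DM91}. The number $n!$ is a bound for the order of the Weyl group. Part (b) is Brauer's permutation lemma \cite[Theorem 6.32]{Isa76}.

For (c), let $H'\leq H$ be the subgroup of determinant one. By \cite[Theorem 2.1]{Sei90} (restated in \cite[\S4]{LMT13}), its character degrees are at most $|H'|_{p'}$ divided by the least order of a maximal torus of $H'$. This is at most $(q-1)^{1-n}\prod_{i=2}^n(q^i+1)\ll q^{n(n-1)/2}$. The subgroup generated by $H'$ and the scalars has index at most $n$ in $H$, so (c) follows.
\end{proof}

\begin{lem}\label{Series}
If $\pi$ is an irreducible smooth representation of $G(L)$, then all irreducible constituents of $\pi^{K_1}$ lie in one Harish-Chandra series.
\end{lem}

\begin{proof}
Apply Lemma \ref{Intertwine}, with $J=K_0$, to two constituents $\tau,\tau'$. By the Cartan decomposition \cite[3.3.3]{Tit79}, we may take $g=\mu(\varpi)$ for a cocharacter $\mu$ of the diagonal torus defined over $\oo$. Let $M$ be the centralizer of $\mu$, and let $MU^+$ and $MU^-$ be the opposite parabolic subgroups determined by $\mu$. These groups are smooth over $\oo$, so their $\oo$-points surject onto their $\FF_q$-points. The element $g$ centralizes $M(\oo)$, and
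$$gU^+(\oo)g^{-1}\subseteq K_1,\qquad g^{-1}U^-(\oo)g\subseteq K_1.$$
Hence $T$ is $M(\FF_q)$-equivariant, factors through the $U^+(\FF_q)$-coinvariants of $\tau$, and takes values in the $U^-(\FF_q)$-invariants of $\tau'$. Let $\rho$ be an irreducible constituent of its image. By Frobenius reciprocity, $\tau$ occurs in the representation induced from $\rho$ through $MU^+$, and $\tau'$ in the one induced through $MU^-$. Now apply Proposition \ref{Finite}(a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Local} for $r=1$]
Let $\pi$ be small. By Lemma \ref{Series}, $\pi^{K_1}$ has at most $n!$ distinct constituents, and by Lemma \ref{Galois} they are permuted by $\tau\mapsto\tau^{(a)}$. So, with $m=(n!)!$ and $b=a^m$, every $\tau\in\Sigma(\pp)$ satisfies $\tau^{(b)}\cong\tau$. By Proposition \ref{Finite}(b), $|\Sigma(\pp)|$ is at most the number of classes of elements $x\in H$ conjugate to $x^b$.

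For such an $x$, the map $\zeta\mapsto\zeta^b$ permutes the eigenvalues of $x$ in $\overline\FF_q^\times$, so its $n!$-th iterate fixes each of them. By \eqref{wm}, they are all $w$-th roots of unity, where $w=w_{m\cdot n!}$ does not depend on $\pp$. This leaves $O(1)$ Jordan forms for $x$. Two elements of $H$ with the same Jordan form are conjugate in $H$, by Lang's theorem and the connectedness of centralizers in $\GL_n$. Therefore $|\Sigma(\pp)|\ll1$.

Since $[K_0:Z_0K_1]\geq|H|/(q+1)\gg q^{n^2-1}$, Proposition \ref{Finite}(c) gives
$$\sum_{\tau\in\Sigma(\pp)}(\dim\tau)^2\ll q^{n^2-n}\ll q^{1-n}\,[K_0:Z_0K_1].$$
As $n\geq2$, this finishes the proof of Proposition \ref{Local}, and hence of Theorem \ref{Main}.
\end{proof}

\begin{thebibliography}{LMT13}

\bibitem[Art89]{Art89} J. Arthur, \emph{The $L^2$-Lefschetz numbers of Hecke operators}, Invent. Math. \textbf{97} (1989), 257--290.

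\bibitem[Bin15]{Bin15} J. Binder, \emph{Fields of rationality of cusp forms}, arXiv:1502.00976.

\bibitem[Bin16]{Bin16} J. Binder, \emph{Fields of rationality of automorphic representations: the case of unitary groups}, arXiv:1605.09659.

\bibitem[Bru95]{Bru95} A. Brumer, \emph{The rank of $J_0(N)$}, Ast\'erisque \textbf{228} (1995), 41--68.

\bibitem[Car85]{Car85} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem[DM91]{DM91} F. Digne and J. Michel, \emph{Representations of Finite Groups of Lie Type}, London Math. Soc. Student Texts 21, Cambridge University Press, 1991.

\bibitem[How77]{How77} R. Howe, \emph{Kirillov theory for compact $p$-adic groups}, Pacific J. Math. \textbf{73} (1977), 365--381.

\bibitem[Isa76]{Isa76} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem[LMT13]{LMT13} M. Larsen, G. Malle and P. H. Tiep, \emph{The largest irreducible representations of simple groups}, Proc. London Math. Soc. \textbf{106} (2013), 65--96; arXiv:1010.5628.

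\bibitem[MP94]{MP94} A. Moy and G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. \textbf{116} (1994), 393--408.

\bibitem[Sei90]{Sei90} G. M. Seitz, \emph{Cross-characteristic embeddings of finite groups of Lie type}, Proc. London Math. Soc. \textbf{60} (1990), 166--200.

\bibitem[Ser97]{Ser97} J.-P. Serre, \emph{R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. \textbf{10} (1997), 75--102.

\bibitem[Shi12]{Shi12} S. W. Shin, \emph{Automorphic Plancherel density theorem}, Israel J. Math. \textbf{192} (2012), 83--120.

\bibitem[ST14]{ST14} S. W. Shin and N. Templier, \emph{On fields of rationality for automorphic representations}, Compos. Math. \textbf{150} (2014), 2003--2053.

\bibitem[ST16]{ST16} S. W. Shin and N. Templier, \emph{Sato--Tate theorem for families and low-lying zeros of automorphic $L$-functions}, Invent. Math. \textbf{203} (2016), 1--177.

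\bibitem[Tit79]{Tit79} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 29--69.

\bibitem[Wal84]{Wal84} N. Wallach, \emph{On the constant term of a square integrable automorphic form}, in Operator Algebras and Group Representations, Vol. II, Pitman, 1984, 227--237.

\end{thebibliography}

\end{document}
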